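# New upper and lower bounds on the query complexity for testing generalized Reed-Muller codes

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $k(d,q)$ be the number of queries needed to test whether a function $f:\mathbb F_q^n\to\mathbb F_q$ is a polynomial of total degree at most $d$, and let $p$ be the characteristic of $\mathbb F_q$. For prime $q$ the growth of $k(d,q)$ is well understood. For other $q$, Ron-Zewi and Sudan proved $k(d,q)=O_q((\gamma q)^{d/q})$ with a constant $\gamma$ between 2 and 3. The best lower bound has been the distance of the dual code, roughly $q^{d/(q-1)}$.

We lower their constant for every non-prime $q$. The new constant is less than $(ep)^{1/(p-1)}$, so it tends to 1 as $p$ grows. We also prove lower bounds that exceed the dual distance by a factor exponential in $d$, over every non-prime field. Together these show that the optimal constant is $1+(1+o(1))\frac{\ln p}{p}$, uniformly in $q$. Over $\mathbb F_4$ the two bounds meet: $k(d,4)=3^{(d+1)/2}$ for every odd $d$. The same bounds hold for the spanning weight of the dual code.

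## 1 Introduction

This paper studies how many queries are needed to test low-degree polynomials over a field whose size need not be prime. Throughout, $q=p^s$ with $p$ prime. The Reed-Muller code $\mathrm{RM}[n,d,q]$ consists of the functions $\mathbb F_q^n\to\mathbb F_q$ given by polynomials of total degree at most $d$.

### 1.1 Testing Reed-Muller codes

Write $\delta(f,\mathcal F)$ for the relative Hamming distance from $f$ to a family $\mathcal F$. A *$(k,\epsilon)$-tester* for $\mathcal F$ reads at most $k$ values of $f$, always accepts if $f\in\mathcal F$, and otherwise rejects with probability at least $\epsilon\,\delta(f,\mathcal F)$. The *query complexity* $k(d,q)$ is the least $k$ such that, for some $\epsilon>0$ independent of $n$, every code $\mathrm{RM}[n,d,q]$ has a $(k,\epsilon)$-tester.

Small degrees were treated in [RS96, FS95], the binary field in [AKK+05], and prime fields in [JPRZ09, KR06]. For general $q$, Kaufman and Ron [KR06] gave the upper bound $q^{\lceil (d+1)/(q-q/p)\rceil}$. The distance of the dual code gives the lower bound $\Omega_q(q^{d/(q-1)})$.

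The remaining gap is conveniently measured by
$$\gamma(q)=\frac1q\lim_{d\to\infty}k(d,q)^{q/d}.$$
(The limit exists; see Section 2.2.) The dual distance gives $\gamma(q)\ge q^{1/(q-1)}$, with equality for prime $q$. Ron-Zewi and Sudan [RZS12] proved
$$k(d,q)\le 3q^4\left((2^{p-1}+p-1)^{1/(p-1)}\,q\right)^{(d+1)/q}.$$
They remarked that their method seems unable to bring the constant below 2, although the lower bound suggests a value near 1. Minzer and Zheng [MZ23] later showed that this tester has optimal soundness, with $q^{p+O(1)}(3q)^{\lceil (d+1)/(q-1)\rceil}$ queries.¹

Our main theorem lowers the constant. Put
$$\beta_p=\frac{p^{p/(p-1)}}{p-1}<(ep)^{1/(p-1)}.$$

**Theorem 1.1 (Main).** *Let $m=\lceil (d+1)/q\rceil$. For every $n$, the code $\mathrm{RM}[n,d,q]$ has a $(k,\Omega(1/k^2))$-tester with*
$$k\le p^2\big(\beta_p(q-1)\big)^m .$$
*One may also take $k\le(35q^4)^{\lceil m/4\rceil}$ if $p=3$, $k\le(3(q-1))^m$ if $p=2$ and $q\ge4$, and $k\le 3^{\lceil (d+1)/2\rceil}$ if $q=4$.*

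In odd characteristic the gain comes from a new constraint. In characteristic 2 it comes from counting the support of the constraint of [RZS12] exactly. The next theorem limits how much more can be gained.

**Theorem 1.2 (Lower bounds).**

1. $k(d,4)\ge 3^{\lfloor (d+1)/2\rfloor}$.
2. *If $p=2$ and $q\ge4$, then $k(d,q)\ge\frac14(9q/4)^{\lfloor (d+1)/q\rfloor}$.*
3. *For every $q$, $k(d,q)=\Omega_q\big((\lambda_p^{1/(p-1)}q)^{d/q}\big)$, where $\lambda_p=\max\{2,\ p/(20\ln p)\}$.*

**Corollary 1.3.** *For odd $d$ we have $k(d,4)=3^{(d+1)/2}$. For every non-prime $q$ we have $\gamma(q)>q^{1/(q-1)}$. As $p\to\infty$, uniformly in $s$,*
$$\gamma(q)=1+(1+o(1))\frac{\ln p}{p}.$$

The second assertion holds because $2^{(q-1)/(p-1)}\ge2^{1+q/p}>(q/p)^2\ge q$ when $s\ge2$. The other two are immediate. The table gives the approximate bounds on $\gamma(q)$ for non-prime $q$.

| $p$ | 2 | 3 | 5 | 7 | 11 | $\to\infty$ |
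|---|---|---|---|---|---|---|
| upper bound of [RZS12] | 3 | 2.45 | 2.11 | 2.03 | 2.00 | $\to2$ |
| Theorem 1.1 | $3-3/q$ | 2.43 | 1.87 | 1.61 | 1.40 | $\approx1+\frac{\ln p}{p}$ |
| Theorem 1.2 | 2.25 | 1.41 | 1.19 | 1.12 | 1.07 | $\approx1+\frac{\ln p}{p}$ |

We do not determine $\gamma(q)$ exactly for any non-prime $q$ other than 4. We conjecture that $\gamma(q)=3-3/q$ for all $q=2^s\ge4$. Our soundness guarantee is the one in [RZS12], and we do not claim the optimal soundness of [MZ23].

> ¹ Our comparison is with the arXiv version of [MZ23]. We recall the abstract of the conference version as stating the constant $(2p-1)^{1/(p-1)}$, which tends to 1 and for odd $p$ is slightly smaller than ours. We could not consult that version and have not verified the bound. In the framework of [RZS12] it would correspond to a $p$-variate constraint supported on $2p-1$ hyperplanes. Proposition 3.4 shows that no such constraint exists for odd $p$ and $q\ge p^3$, though this does not exclude a different construction. The point has no bearing on our lower bounds or on our results in characteristic 2.

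### 1.2 Spanning weight

The *spanning weight* of a linear code is the least $w$ such that its words of weight at most $w$ span it. The spanning weight of the dual code is a lower bound on the query complexity (cf. [BHR05]). Ding and Key [DK00] studied when Reed-Muller codes are spanned by their words of minimum weight. Our proofs give the following.

**Corollary 1.4.** *The spanning weight of $\mathrm{RM}[n,d,q]^\perp=\mathrm{RM}[n,n(q-1)-d-1,q]$ satisfies the upper bounds of Theorem 1.1 for every $n$. It satisfies the lower bounds of Theorem 1.2 for every $n\ge d+1$.*

So over every non-prime field the spanning weight can exceed the minimum distance by a factor exponential in $d$.

### 1.3 Qualitative description and techniques

Like the tester of [RZS12], ours takes inner products of $f\circ T$, for a random affine map $T$, with a sparse polynomial. Their polynomial is an iterated directional derivative of $x^{q-1}$, and the $2^{p-1}$ terms of that derivative account for their constant.

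We use instead the divided difference of $(Z^q-Z)^c$ at the points $0,x_1,\dots,x_\ell$. It vanishes unless $c+1$ of these points coincide, so its support is the image of a Hamming ball. Its top-degree part contains every monomial of that degree, which makes soundness easy to check. The choice $c=1$, $\ell=p$ already replaces $2^{p-1}+p-1$ by $\binom{p+1}2$. Letting $c$ grow replaces it by less than $ep$.

For the lower bounds we attach to each constraint a graded algebra whose dimension is at most the number of queries. This is the classical apolarity bound, known in complexity theory as the method of partial derivatives [NW96]. We estimate the dimension by multiplying by forms with transcendental coefficients. If such a product kills $g$, it also kills $g^p$. Since $p$-th powers behave as constants under differentiation, the transcendentals can then be separated.

This last device is due to Papadakis and Petrotou [PP20], who used it to prove anisotropy for face rings of spheres in characteristic 2. Versions in other characteristics appear in [APP21, KLS24]. We combine it with nilpotence and with a descent along the Frobenius map.

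**Organization.** Section 2 restates both theorems as statements about a single monomial. Section 3 presents the new constraint, and Section 4 derives the upper bounds from it. Section 5 proves the lower bounds.

## 2 Background and restatement of the problem

For $\mu,f:\mathbb F_q^\ell\to\mathbb F_q$ put $\langle\mu,f\rangle=\sum_x\mu(x)f(x)$, and let $\mathrm{wt}(\mu)$ be the size of the support of $\mu$. For an exponent vector $u$, let $|u|$ be the sum of its entries. We use two standard facts.

- The sum $\sum_{x\in\mathbb F_q^\ell}x^u$ equals $(-1)^\ell$ if every $u_i$ is a positive multiple of $q-1$. Otherwise it is 0.
- (Kummer) A multinomial coefficient is nonzero modulo $p$ exactly when its lower entries add without carries in base $p$.

### 2.1 Single-orbit characterizations

A *$k$-constraint* is a list of $k$ points of $\mathbb F_q^n$ together with a system of homogeneous linear equations on the values of a function at those points. It is a *$k$-single-orbit characterization* of $\mathcal F$ if $\mathcal F$ consists exactly of those $f$ for which $f\circ T$ satisfies the system for every affine map $T:\mathbb F_q^n\to\mathbb F_q^n$, invertible or not.

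**Theorem 2.1** (Kaufman and Sudan [KS07, Lemma 2.9]; see [RZS12, Theorem 2.3]). *A linear affine-invariant family with a $k$-single-orbit characterization has a $(k,\Omega(1/k^2))$-tester.*

### 2.2 Constraints vs. a single monomial

**Definition 2.2.** A monomial $x^w$ in $\ell$ variables is *coarse* if every $w_i$ is a multiple of $q/p$ and is less than $q$. A function $\mu:\mathbb F_q^\ell\to\mathbb F_q$ is a *detector* for $x^w$ if $\langle\mu,x^w\rangle\ne0$ and $\langle\mu,g\rangle=0$ for all polynomials $g$ of degree less than $|w|$. We write $W_\ell$ for the least weight of a detector for $M_\ell=\prod_{i=1}^\ell x_i^{q-q/p}$.

The $M_\ell$ are among the canonical monomials of [RZS12]. The next lemma is a streamlined form of the reduction in that paper.

**Lemma 2.3.** *Suppose a coarse monomial of degree $D\ge d+1$ has a detector $\mu$ of weight $k$. Then for every $n$, the code $\mathrm{RM}[n,d,q]$ has a $(k,\Omega(1/k^2))$-tester, and its dual has spanning weight at most $k$.*

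*Proof.* Let the monomial be $y^w$, in $\ell$ variables. We claim that $\deg f\le d$ if and only if
$$\langle\mu,\ y^u\cdot(f\circ T)\rangle=0\quad\text{for all affine }T:\mathbb F_q^\ell\to\mathbb F_q^n\text{ and all }|u|\le D-d-1.\tag{1}$$
If $\deg f\le d$, then (1) holds by the definition of a detector.

Conversely, write $f$ with individual degrees less than $q$, and suppose it has a term $f_ax^a$ with $|a|>d$. Break each $a_i$ into pieces according to its base-$p$ expansion, a digit $\delta$ at position $j$ giving $\delta$ pieces of size $p^j$. The size of every piece divides $q/p$.

Place the pieces, largest first, into $\ell$ bins of capacities $w_1,\dots,w_\ell$. The free room in each bin is always a multiple of the size of the current piece. So we can continue until the pieces run out or all bins are full. Let $b_{ij}$ be the total size of the pieces of $a_i$ in bin $j$, and let $b_{i0}$ be the total size of its unplaced pieces. Put $u_j=w_j-\sum_ib_{ij}$. Then $|u|=D-\min(|a|,D)\le D-d-1$.

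Take $T(y)_i=t_{i0}+\sum_jt_{ij}y_j$. The left side of (1) is a polynomial in the $t_{ij}$ with individual degrees less than $q$. The monomial $\prod t_{ij}^{b_{ij}}$ arises only from the term $f_ax^a$, and its coefficient is
$$f_a\cdot\prod_i\binom{a_i}{b_{i0},\dots,b_{i\ell}}\cdot\langle\mu,y^w\rangle .$$
This is nonzero by Kummer's theorem. Hence (1) fails for some $T$, which proves the claim.

Each equation in (1) involves at most $k$ values of $f$, which gives the bound on the spanning weight. For $n\ge\ell$, the equations with $T$ a fixed embedding form a $k$-single-orbit characterization, so Theorem 2.1 applies. For $n<\ell$, regard $f$ as a function of $\ell$ variables. This does not change its distance from the code, as one sees by restricting a nearest codeword to its best slice. ∎

**Lemma 2.4.** *If $\ell(q-q/p)\le d+1\le n$, then $W_\ell$ is at most the spanning weight of $\mathrm{RM}[n,d,q]^\perp$, and at most $k(d,q)$.*

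*Proof.* Let $r=d+1-\ell(q-q/p)$. Write points of $\mathbb F_q^n$ as $(x,y)$ with $x\in\mathbb F_q^\ell$. The function $f=M_\ell(x)\,y_1\cdots y_r$ has degree $d+1$. So any set spanning the dual code contains a word $\lambda$ with $\langle\lambda,f\rangle\ne0$.

Likewise, a tester has some run that rejects $f$. No codeword agrees with $f$ on the points queried in that run. Hence some dual word $\lambda$ supported on those points has $\langle\lambda,f\rangle\ne0$.

In both cases $\mu(x)=\sum_y\lambda(x,y)\,y_1\cdots y_r$ is a detector for $M_\ell$, and $\mathrm{wt}(\mu)\le\mathrm{wt}(\lambda)$. ∎

If $\mu$ and $\mu'$ are detectors for $x^w$ and $y^{w'}$, then $\mu(x)\mu'(y)$ is a detector for $x^wy^{w'}$. Indeed, a monomial of smaller total degree has too small a degree in $x$ or in $y$. (This is the convolution of [RZS12].) Thus $W_{\ell+\ell'}\le W_\ell W_{\ell'}$. The two lemmas give $W_{\lfloor t\rfloor}\le k(d,q)\le W_{\lceil t\rceil}$ for $t=(d+1)/(q-q/p)$, so $\gamma(q)$ exists by Fekete's lemma.

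Theorems 1.1 and 1.2 and Corollary 1.4 now follow from the next two statements.

**Theorem 2.5.** *For each bound on $k$ in Theorem 1.1, some coarse monomial of degree at least $d+1$ has a detector whose weight satisfies that bound.*

**Theorem 2.6.**

1. *If $q=4$, then $W_\ell\ge3^\ell$.*
2. *If $p=2$ and $q\ge4$, then $W_{2m}\ge\frac14(9q/4)^m$.*
3. *For every $q$, $W_{pc}=\Omega_q\big((\lambda_pq^{p-1})^c\big)$.*

## 3 A new constraint

### 3.1 A detector for monomials of degree $mq$

**Lemma 3.1 (Main technical lemma).** *Let $m,c\ge1$ satisfy $m\le(p-1)c$, and put $\ell=m+c$. Some coarse monomial of degree $mq$ in $\ell$ variables has a detector of weight at most*
$$\sum_{j=0}^m\binom{\ell+1}{j}(q-1)^j\ \le\ \binom{\ell+1}{m}q^m .$$

Put $\Delta=cq-\ell\ge0$. Let $P(x)$ be the coefficient of $Z^\Delta$ in the power series
$$\frac{(1-Z^{q-1})^c}{\prod_{i=1}^\ell(1-x_iZ)}.\tag{2}$$
If $h_i$ denotes the sum of all monomials of degree $i$ in $x_1,\dots,x_\ell$, then
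$$P=\sum_{j\ge0}(-1)^j\binom cj h_{\Delta-j(q-1)}.$$
In particular, the top-degree part of $P$ is $h_\Delta$.

**Lemma 3.2.** *If $P(x)\ne0$, then some value occurs at least $c+1$ times in the list $(0,x_1,\dots,x_\ell)$.*

*Proof.* Suppose every value occurs at most $c$ times. Since $1-Z^{q-1}=\prod_{a\ne0}(1-aZ)$, the denominator of (2) divides the numerator. At most $c-1$ of the $x_i$ are zero, so the denominator has degree at least $m+1$. Hence (2) is a polynomial in $Z$ of degree at most $c(q-1)-m-1=\Delta-1$, and $P(x)=0$. ∎

**Lemma 3.3.** *We have $\langle P,x^w\rangle=0$ if $|w|<mq$. If $|w|=mq$ and every $w_i<q$, then $\langle P,x^w\rangle=(-1)^\ell$.*

*Proof.* Note that $\Delta+mq=\ell(q-1)$. Among monomials of degree at most $\ell(q-1)$, only $\prod_i x_i^{q-1}$ has a nonzero sum over $\mathbb F_q^\ell$. In the first case $Px^w$ has smaller degree. In the second case it contains that monomial with coefficient 1, because $h_\Delta$ contains $\prod_i x_i^{q-1-w_i}$. ∎

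*Proof of Lemma 3.1.* The hypothesis says that $mp\le\ell(p-1)$. So there is a coarse monomial of degree $mq$ in $\ell$ variables, and $P$ is a detector for it by Lemma 3.3.

For each $x$ in the support of $P$, choose a value $a$ as in Lemma 3.2. The vector $(-a,x_1-a,\dots,x_\ell-a)\in\mathbb F_q^{\ell+1}$ determines $x$ and has at most $m$ nonzero entries. There are $\sum_{j\le m}\binom{\ell+1}j(q-1)^j$ such vectors, and they are covered by $\binom{\ell+1}m$ coordinate subspaces of dimension $m$. ∎

### 3.2 A limit on constraints in $p$ variables

The detector for $M_p$ in [RZS12] is supported on $2^{p-1}+p-1$ hyperplanes. Ours, with $c=1$, is supported on $\binom{p+1}2$. The following limitation was mentioned in footnote 1 and is not used elsewhere.

**Proposition 3.4.** *If $p\ge3$ and $q\ge p^3$, no detector for $M_p$ is supported on a union of $2p-1$ affine hyperplanes.*

*Proof.* Suppose there is one. As a reduced polynomial it has degree $q-p$, and its top-degree part $R$ contains $\prod_jx_j^{q/p-1}$. This says that $R\notin(x_1^{q/p},\dots,x_p^{q/p})$, a condition that survives linear changes of coordinates.

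Multiply the detector by the equations of the hyperplanes and take top-degree parts. We obtain a product $G$ of $N\le2p-1$ linear forms with
$$GR=\sum_ja_jx_j^q,\qquad \deg a_j=N-p\le p-1.$$
Replace $G$ by a minimal divisor for which such an identity holds.

Let $H$ be the zero set of a linear factor of $G$, and choose coordinates with $H=\{x_1=0\}$. Since $\deg a_j<q$, restricting the identity to $H$ forces $a_j|_H=0$ for $j\ge2$. By minimality $a_1|_H\ne0$. So on $H$ the vector $a$ is a nonzero form of degree at most $p-1$ times the normal of $H$. On the intersection with another such hyperplane $H'$, the vector $a$ is parallel to two independent normals and therefore vanishes. Hence, modulo the normal of $H$, the other normals fall into at most $p-1$ proportionality classes.

Suppose first that the normals span the whole space. Then, modulo any one of them, the classes of the others are linearly independent. This rules out a minimal dependent set of four or more normals, by reducing modulo one of its members. It also rules out one of three normals, by reducing modulo a normal outside its span. So the normals are independent, and in suitable coordinates $G=\prod_j x_j^{n_j}$ with $1\le n_j\le p$. Every monomial of $R$ is then divisible by some $x_j^{q-p}$, a contradiction.

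Otherwise we may assume that $G$ does not involve $x_p$. The coefficient $R'$ of $x_p^{q/p-1}$ in $R$ is nonzero, and $GR'\in(x_1^q,\dots,x_{p-1}^q)$. Comparing degrees gives $q/p\le N-p+1\le p$, again a contradiction. ∎

## 4 Proof of Theorem 2.5

Let $m=\lceil(d+1)/q\rceil$.

*The general bound.* Apply Lemma 3.1 with $c=\lceil m/(p-1)\rceil$, so that $\ell+1\le pm/(p-1)+2$. With $z=(p-1)/(q-1)\le1$,
$$\sum_{j=0}^m\binom{\ell+1}j(q-1)^j\le z^{-m}\big(1+(q-1)z\big)^{\ell+1}=p^{\ell+1}\Big(\frac{q-1}{p-1}\Big)^m\le p^2\big(\beta_p(q-1)\big)^m .$$

*The case $p=3$.* Lemma 3.1 with parameters $(4,2)$ gives a detector in degree $4q$ of weight at most $\binom74q^4=35q^4$. Take the product of $\lceil m/4\rceil$ copies on disjoint sets of variables.

*The case $p=2$, $q\ge4$.* With parameters $(1,1)$ we get $P=h_{q-2}(x_1,x_2)$, the polynomial of [RZS12]. It is supported on three lines through the origin and vanishes at the origin, so its weight is at most $3(q-1)$. Take the product of $m$ copies.

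*The case $q=4$.* The function $x$ on $\mathbb F_4$ has weight 3 and is a detector for $x^2$. Take the product of $\lceil(d+1)/2\rceil$ copies. ∎

## 5 Tightness: proof of Theorem 2.6

Fix a detector $\mu$ for $M_\ell$. Let $K$ be a field of rational functions over $\mathbb F_q$, with as many indeterminates as we need. Polynomials in $x=(x_1,\dots,x_\ell)$ now have coefficients in $K$, and dimensions are taken over $K$.

### 5.1 The algebras of a detector

For $Q\in\{p,p^2,\dots,q\}$ put $D_Q=\ell(Q-Q/p)$. Define a $K$-linear functional $L_Q$ on $K[x]$ by
$$L_Q(x^u)=\langle\mu,x^{uq/Q}\rangle^{Q/q}\quad\text{if }|u|=D_Q,$$
and $L_Q(x^u)=0$ otherwise. The root is the unique one in $\mathbb F_q$. Let
$$A_Q=K[x]\big/\{g: L_Q(gh)=0\text{ for all }h\}.$$
This is a graded algebra in which $L_Q$ pairs degree $i$ perfectly with degree $D_Q-i$. Thus a form of degree $i$ vanishes in $A_Q$ as soon as it kills all monomials of degree $D_Q-i$. We call this property *duality*.

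**Lemma 5.1.**

1. *Every linear form $\eta$ satisfies $\eta^Q=0$ in $A_Q$, and $A_p=K[x]/(x_1^p,\dots,x_\ell^p)$.*
2. *If $Q<q$ and $g^p=0$ in $A_{pQ}$, then $g=0$ in $A_Q$.*
3. $\dim A_q\le\mathrm{wt}(\mu)$.

*Proof.* (1) If $|u|=D_Q$ and some $u_i\ge Q$, then $x^{uq/Q}$ has degree less than $D_q$ as a function on $\mathbb F_q^\ell$. So $L_Q(x^u)=0$, and hence $x_i^Q=0$ in $A_Q$. For $Q=p$, the only remaining monomial of degree $D_p$ is $\prod_i x_i^{p-1}$. The functional $L_p$ is nonzero on it because $\langle\mu,M_\ell\rangle\ne0$.

(2) This follows from $L_Q(gh)^p=L_{pQ}(g^ph^p)$.

(3) Choose a homogeneous basis $(g_i)$ of $A_q$, ordered by degree, and the dual basis $(h_j)$, both with coefficients in $\mathbb F_q$. The entry $\langle\mu,g_ih_j\rangle$ is 0 when $\deg g_i<\deg g_j$, and it is $\delta_{ij}$ when the degrees are equal. So this matrix is invertible. It is also a sum of $\mathrm{wt}(\mu)$ matrices of rank at most one. ∎

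It remains to bound $\dim A_q$ from below. If an operator on a space $V$ satisfies $\theta^r=0$, its Jordan form shows that $\dim V\ge r\dim\theta^{r-1}V$. By induction, whenever $v,\theta_1,\dots,\theta_j\in A_Q$ and $\theta_i^{r_i}=0$,
$$\dim vA_Q\ \ge\ r_1\cdots r_j\cdot\dim\big(v\,\theta_1^{r_1-1}\cdots\theta_j^{r_j-1}A_Q\big).\tag{3}$$

For a power $E$ of $p$, a *generic form of level $E$* is $\theta=\sum_it_ix_i^E$, where the $t_i$ are indeterminates of $K$. Different generic forms use disjoint sets of indeterminates. For $E\le Q$ we have $\theta^{Q/E}=0$ in $A_Q$. The next lemma is our version of the device from [PP20].

**Lemma 5.2.** *Let $\theta_1,\dots,\theta_j$ be generic of level $E$, and let $r$ be a power of $p$. Let $v=v_1^rv_2$, where $v_2$ does not involve the indeterminates of the $\theta_i$. If $v\prod_i\theta_i^{r-1}=0$ in $A_Q$, then:*

1. *$v\prod_i\eta_i^{E(r-1)}=0$ for all linear forms $\eta_1,\dots,\eta_j$;*
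2. *if $r=p$, then $vz^E=0$ for every monomial $z$ of degree $j(p-1)$.*

*Proof.* Let $t$ denote the indeterminates of the $\theta_i$. Let $K'$ be the subfield generated by their $r$-th powers and by all the other indeterminates. Then $v\in K'[x]$, and the monomials $t^b$ with all exponents less than $r$ are linearly independent over $K'$.

Expand $\prod_i\theta_i^{r-1}=\sum_bt^b\,G_b$ with $G_b\in\mathbb F_q[x]$. Only such monomials $t^b$ occur. For every monomial $h$ we have $\sum_bt^bL_Q(vhG_b)=0$, and each $L_Q(vhG_b)$ lies in $K'$. Hence $vG_b=0$ in $A_Q$ for every $b$.

Part 1 follows by substituting for $t$ the coefficients of the $\eta_i^E$. For part 2, no multinomial coefficient of order $p-1$ vanishes modulo $p$, so each $z^E$ is a nonzero multiple of some $G_b$. ∎

We also record a consequence of Lemma 5.1(1). Let $\theta_1,\dots,\theta_j$ be generic of level 1. Together with $x_1,\dots,x_{\ell-j}$ they form a basis of the linear forms. Therefore
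$$g\prod_{i\le j}\theta_i^{p-1}\ne0\text{ in }A_p\quad\text{for all nonzero }g\in K[x_1,\dots,x_{\ell-j}]\text{ with individual degrees}<p.\tag{4}$$

### 5.2 The field of four elements

In this subsection $p=2$ and $q\ge4$. Let $\theta_1,\dots,\theta_\ell$ be generic of level 2, and write $\theta_T=\prod_{i\in T}\theta_i$ and $[j]=\{1,\dots,j\}$. By Lemma 5.1(2), a polynomial that vanishes in $A_4$ also vanishes in $A_2$. So there is a surjection $\pi:A_4\to A_2$, and it kills every $\theta_i$.

**Lemma 5.3.** *If $g\in A_4$ has degree $\ell-j$ and $\pi(g)\ne0$, then $L_4(\theta_{[j]}g^2)\ne0$.*

*Proof.* The element $\theta_{[j]}g^2$ has the top degree $2\ell$. So if $L_4$ vanishes on it, it is zero in $A_4$. Lemma 5.2(2) then gives $(gz)^2=0$ for all monomials $z$ of degree $j$. By Lemma 5.1(2), $gz=0$ in $A_2$ for all such $z$. Duality gives $\pi(g)=0$. ∎

**Lemma 5.4.** *For $0\le j\le\ell$ there are subspaces $U_j\subseteq A_4$ such that the sum $\sum_j\sum_{T\subseteq[j]}\theta_TU_j$ is direct and each $\theta_TU_j$ with $T\subseteq[j]$ has dimension $\binom\ell j$.*

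*Proof.* Equip $A_4$ with the nondegenerate symmetric form $(g,g')\mapsto L_4(gg')$. We choose $U_\ell,U_{\ell-1},\dots,U_0$ in turn, with $U_j$ in degree $\ell-j$. We arrange that the spaces $N_j=\sum_{T\subseteq[j]}\theta_TU_j$ are nondegenerate and mutually orthogonal.

Suppose $N=\bigoplus_{i>j}N_i$ has been constructed. It is graded and nondegenerate. Since $\theta_i^2=0$, it is closed under multiplication by $\theta_1,\dots,\theta_j$. Hence $A_4=N\oplus N^\perp$, and $N^\perp$ is also graded and closed under these multiplications.

The spaces $U_i$ with $i>j$ lie in degrees below $\ell-j$. So the part of $N$ in degree $\ell-j$ lies in the ideal generated by the $\theta_i$, and $\pi$ kills it. We can therefore choose $U_j\subseteq N^\perp$ that $\pi$ maps isomorphically onto the part of $A_2$ in degree $\ell-j$. This part has dimension $\binom\ell j$. Moreover $N_j\subseteq N^\perp$.

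Let $g,g'\in U_j$ and $T,T'\subseteq[j]$. The value $L_4(\theta_Tg\cdot\theta_{T'}g')$ is zero if $T$ and $T'$ meet. It is zero for degree reasons if $|T|+|T'|\ne j$. In the remaining case $T'=[j]\setminus T$, it equals $L_4(\theta_{[j]}gg')$, which is a nondegenerate form on $U_j$ by Lemma 5.3. So for a basis $(g_i)$ of $U_j$, the elements $\theta_Tg_i$ have an invertible Gram matrix. They are thus independent, and $N_j$ is nondegenerate. ∎

*Proof of Theorem 2.6(1).* For $q=4$, Lemmas 5.1(3) and 5.4 give
$$\mathrm{wt}(\mu)\ge\dim A_4\ge\sum_j2^j\binom\ell j=3^\ell .\qquad∎$$

### 5.3 Descending from $A_q$ to smaller algebras

From now on $\ell=pc$ and $m=(p-1)c$, so that $D_Q=mQ$.

**Lemma 5.5.** *Let $E\in\{1,p\}$, let $\theta_1,\dots,\theta_m$ be generic of level $E$, and put $\Theta^{(Q)}=\prod_i\theta_i^{Q/E-1}$. Let $g$ be a form of degree at most $mE/p$. If $g\Theta^{(q)}=0$ in $A_q$, then $g\Theta^{(Q)}=0$ in $A_Q$ for every $Q\in\{p,\dots,q\}$.*

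*Proof.* It suffices to pass from $pQ$ to $Q$. Put $v=(g\Theta^{(Q)})^p$. Then
$$v\prod_i\theta_i^{p-1}=g^p\,\Theta^{(pQ)}=0\quad\text{in }A_{pQ}.$$
By Lemma 5.2(2), $vz^E=0$ for every monomial $z$ of degree $m(p-1)$.

Let $h$ be a monomial of degree $D_Q-\deg(g\Theta^{(Q)})=mE-\deg g$. This degree is at least $mE(p-1)/p$, so the monomial $h^{p/E}$ is divisible by some such $z$. Hence $vh^p=0$ in $A_{pQ}$, and Lemma 5.1(2) gives $g\Theta^{(Q)}h=0$ in $A_Q$. Duality completes the proof. ∎

**Lemma 5.6.** $\dim A_q\ge2^{c-1}q^m$.

*Proof.* Take $E=1$. There are at least $2^{c-1}$ multilinear monomials in $x_1,\dots,x_c$ of degree at most $c/2$, and $c/2\le m/p$. By Lemma 5.5 with $Q=p$, together with (4), multiplication by $\Theta^{(q)}$ maps their span injectively into $A_q$. Now apply (3). ∎

*Proof of Theorem 2.6(2).* Take $p=E=2$ and $\ell=2m$, so that $\Theta^{(4)}=\theta_{[m]}$. By Lemma 5.4,
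$$\dim\theta_{[m]}A_4\ \ge\ \sum_{j\ge m}2^{j-m}\binom{2m}j\ \ge\ \tfrac12\,(9/2)^m .$$
The rank of multiplication by $\theta_{[m]}$ on forms of degree $i$ equals the rank of the pairing $L_4(\theta_{[m]}gg')$ between degrees $i$ and $2m-i$. These ranks are symmetric about $i=m$, so the degrees $i\le m$ contribute at least $\frac14(9/2)^m$.

By Lemma 5.5, in each such degree the rank of multiplication by $\Theta^{(q)}$ into $A_q$ is at least as large. So (3) gives $\dim A_q\ge(q/2)^m\cdot\frac14(9/2)^m$. ∎

### 5.4 Large characteristic

To replace the 2 in Lemma 5.6 by nearly $p$, we must handle forms $g$ of larger degree. We make room by using slightly fewer than $m$ generic forms of level 1. Forms of higher levels then recover most of the resulting loss. Write $A=A_q$.

**Lemma 5.7.** *Let $s\ge2$, $j\ge1$ and $\sigma\ge0$. Let $v$ be a form of degree at most $D_q-(j+\sigma)q$ that is nonzero in $A$. If $v\prod_{i\le j}\eta_i^{q-1}=0$ for all linear forms $\eta_i$, then $\dim vA\ge q^{\,j-1+p\sigma/2}$.*

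*Proof.* Take $i<j$ maximal such that $v'=v\,\eta_1^{q-1}\cdots\eta_i^{q-1}\ne0$ for some linear forms. Then $v'\eta^{q-1}=0$ for every linear form $\eta$. Since $K$ is infinite, $v'$ kills every monomial of degree $q-1$ whose exponents add without carries. These include all products
$$x_{a_1}^{q/p}\cdots x_{a_{p-1}}^{q/p}\,x_{a_p}^{q/p-1},$$
with repeated indices allowed. So $v'x^u\ne0$ implies $\sum_a\lfloor u_a/(q/p)\rfloor\le p-1$.

By duality, the algebra $A/\mathrm{Ann}(v')\cong v'A$ is nonzero in degree $D_q-\deg v'\ge(j-i+\sigma)q$. Fix a monomial order and take a standard monomial $x^u$ of this degree for the quotient. All its divisors are standard, so $\dim v'A\ge\prod_a(u_a+1)$.

Let $r_a$ be the remainder of $u_a$ modulo $q/p$. By the first paragraph, $\sum_ar_a\ge(j-i-1+\sigma)q$. Concavity of the logarithm gives $r_a+1\ge(q/p)^{r_ap/q}$. As $q/p\ge\sqrt q$, we obtain
$$\dim v'A\ge q^{(p/2)(j-i-1+\sigma)}\ge q^{\,j-i-1+p\sigma/2}.$$
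Finally, $\dim vA\ge q^i\dim v'A$ by (3). ∎

**Lemma 5.8.** *If $p\ge200$ and $c\ge3\ln p$, then $\dim A\ge q^{m-5}\big(p/(20\ln p)\big)^c$.*

*Proof.* If $s=1$, then $\dim A=p^cq^m$. So assume $s\ge2$.

*Parameters.* Put $\kappa=\lceil c/\ln p\rceil\ge3$ and $\nu=c+\kappa\le2c$. Define $\rho_{-1}=m$, $\rho_0=\rho_1=\kappa$, and
$$\rho_a=\Big\lceil2\kappa p^{1-a}+\frac{16c}{ps}\Big\rceil+1\qquad(2\le a\le s-1).$$
This sequence is nonincreasing, since $\rho_2\le0.23\kappa+2\le\kappa$.

For $0\le a\le s-1$, take $j_a=\rho_{a-1}-\rho_a$ generic forms $\theta_{a,i}$ of level $p^a$. Note that $j_1=0$. Put
$$\Theta_a=\prod_i\theta_{a,i}^{\,p^{s-a}-1},\qquad\Theta_{<a}=\prod_{b<a}\Theta_b,\qquad F_a=\prod_{b<a}p^{(s-b)j_b}.$$
Then $\deg\Theta_{<a}\le(m-\rho_{a-1})q$, and (3) gives $\dim A\ge F_a\dim\Theta_{<a}A$. Summation by parts gives $F_s=q^mp^{-(\rho_0+\dots+\rho_{s-1})}$.

Let $U$ be the span of the monomials in $x_1,\dots,x_\nu$ with individual degrees less than $p$ and total degree at most $p\kappa$. We claim that
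$$\dim A\ge F_s\dim U.\tag{5}$$
Suppose not. Then $g\Theta_{<s}=0$ in $A$ for some nonzero form $g\in U$.

*Removing the higher levels.* We show that $v_a=g^{p^{s-a}}\Theta_{<a}$ vanishes in $A$ for $a=s,s-1,\dots,2$. The case $a=s$ is our assumption.

Suppose that $v_{a+1}=0$ but $v_a\ne0$, where $2\le a<s$. The element $v_a\Theta_a$ is a multiple of $v_{a+1}$, so it is zero, and in particular $j_a\ge1$. Lemma 5.2(1) with $r=p^{s-a}$ shows that $v_a\prod_{i\le j_a}\eta_i^{q-1}=0$ for all linear forms $\eta_i$. Moreover
$$D_q-\deg v_a\ge q\,(\rho_{a-1}-\kappa p^{1-a})\ge q\,(j_a+\rho_a/2).$$
So Lemma 5.7 gives $\dim A\ge F_a\,q^{\,j_a-1+p\rho_a/4}$.

Now $p\rho_a/8\ge\rho_a$, and also $p\rho_a/8\ge2c/s+1$. Since $F_s\le F_a\,q^{\,j_a+\rho_a}$ and $\dim U\le p^{2c}$, it follows that
$$\dim A\ge F_a\,q^{\,j_a+\rho_a}p^{2c}\ge F_s\dim U.$$
This contradicts the supposition that (5) fails. Hence $v_2=0$.

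*Removing level 1.* From $v_2=0$ we get $g^{q/p}\Theta_0=0$. Put $\tilde g=g\prod_i\theta_{0,i}^{p-1}$. Then
$$\tilde g^{\,q/p}\prod_i\theta_{0,i}^{\,q/p-1}=0.$$
Apply Lemma 5.2(1) with $r=q/p$, taking the $\eta_i$ to be variables. It gives $(\tilde gz)^{q/p}=0$ for every monomial $z$ of degree $j_0$. Repeated use of Lemma 5.1(2) gives $\tilde gz=0$ in $A_p$.

We have $\deg\tilde g\le p\kappa+(p-1)j_0=D_p-j_0$, so duality gives $\tilde g=0$ in $A_p$. As $\nu=\ell-j_0$, this contradicts (4). Thus (5) holds.

*Counting.* The space $U$ contains every monomial in $x_1,\dots,x_\nu$ whose exponents are all at most $p\kappa/\nu$. Therefore
$$\dim U\ge(p\kappa/\nu)^\nu\ge\Big(\frac p{1+\ln p}\Big)^c\ge\Big(\frac p{1.2\ln p}\Big)^c .$$
Also $\sum_{a\ge0}\rho_a\le2.02\kappa+16c/p+2s$. For $p\ge200$ this gives $p^{\sum_a\rho_a}\le q^5e^{2.45c}\le q^5\,12^c$. Substituting both estimates into (5) proves the lemma. ∎

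*Proof of Theorem 2.6(3).* For $p<200$ we have $\lambda_p=2$, and Lemma 5.6 applies. For $p\ge200$, take the better of Lemmas 5.6 and 5.8. The finitely many values $c<3\ln p$ affect only the implied constant. In each case Lemma 5.1(3) turns the bound on $\dim A_q$ into a bound on $\mathrm{wt}(\mu)$. ∎
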